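\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof:} }{\hfill\rule{1.5mm}{1.5mm}\par\medskip}
\newcommand{\Ot}{\widetilde O}
\newcommand{\err}{\mathrm{err}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\spn}{\mathit{span}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Speed Scaling on Parallel Processors with Migration\\ in Strongly Polynomial Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ jobs with works, release dates and deadlines, to be executed with minimum energy on $m$ speed-scalable processors, with preemption and migration. Angel, Bampis, Kacem and Letsios solved this problem by $O(n\log P)$ maximum flow computations, where $P$ measures the required accuracy. Their network can have $\Theta(n^2)$ arcs, and parametric flow methods applied to it take $O(n^3)$ time. We compute an exactly optimal schedule with $n\log^{O(1)}n$ arithmetic operations in expectation, or $n^{1+o(1)}$ deterministically. The bounds depend neither on $m$ nor on the magnitudes of the input numbers. Both follow from a deterministic, strongly polynomial, near-linear reduction to minimum cost flow problems with small integer capacities. The algorithm also speeds up makespan minimization under a budget of energy.
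\end{abstract}

\section{Introduction}

The energy used by a processor can be reduced by slowing it down whenever the deadlines of its jobs permit. In the {\em speed-scaling} model of Yao et al.~\cite{YDS}, running at speed $s$ requires power $s^\alpha$, for a constant $\alpha>1$. The basic off-line question is how quickly one can find a schedule of minimum energy in which each job runs between its release date and its deadline.

\head{Single processor case.}
Yao et al.~\cite{YDS} gave a polynomial-time algorithm for one processor. Li, Yao and Yuan~\cite{LYY} obtained the running time $O(n^2)$.

\head{Multiprocessor case.}
With migration, Bingham and Greenstreet~\cite{BG} proved polynomiality by linear programming. Albers et al.~\cite{AAG} gave an algorithm with $O(n^2)$ maximum flow computations. Independently, Angel et al.~\cite{ABKL} gave the algorithm BAL, with $O(n\log P)$ such computations, where $P$ is the range of speeds divided by the accuracy. Bampis et al.~\cite{BLL} formulated the problem as a convex cost flow, and Shioura et al.~\cite{SSS} obtained the bound $O(n^4)$ by submodular optimization. These flow algorithms rest on Horn's network~\cite{Horn} for the feasibility problem $P|r_j,d_j,pmtn|-$. The parametric method of Gallo et al.~\cite{GGT}, applied to that network, takes $O(n^3)$ time.

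\head{Fast flow algorithms.}
A minimum cost flow on $k$ arcs with integer data bounded by $N$ can be found in time $k^{1+o(1)}\log^{O(1)}N$~\cite{CKL}, even deterministically~\cite{BCK}. A recent preprint of Wice~\cite[Theorem 2.1]{Wice} gives a Las Vegas algorithm with expected time $k\log^{O(1)}(k+N)$. Three obstacles separate these results from our goal. Horn's network may have $\Theta(n^2)$ arcs. The running times depend on the magnitudes of the numbers. Finally, there may be $n$ different optimal speeds, all of which must be found exactly.

\head{Our contribution and organization of the paper.}
We solve the multiprocessor problem exactly, for every $m$, in strongly polynomial time $n\log^{O(1)}n$ in expectation (using \cite{Wice}) and $n^{1+o(1)}$ deterministically (using \cite{BCK}). The first bound is optimal up to logarithmic factors.

Section 2 lists our tools and Section 3 recalls the optimality conditions. In Section 4 we extend the work assignment problem of \cite{ABKL} and show how to gain a polynomial factor of accuracy without building Horn's network. Section 5 contains the exact algorithm. Once a schedule is accurate enough, its long time slots impose a two-dimensional order. This lets us carry out the next $g$ units of progress on an instance of size about $g$, however far apart the relevant numerical scales are. Section 6 treats the makespan.

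\section{Preliminaries}

Each job $j\in\mathcal J$ has a work $w_j>0$, a release date $r_j$ and a deadline $d_j>r_j$, and may use only one processor at a time. We assume $n=|\mathcal J|\ge2$. Sort the $2n$ dates, keeping repetitions. Consecutive dates delimit {\em slots} $t=1,\dots,2n-1$ of lengths $\ell_t\ge0$. The slots between $r_j$ and $d_j$ form the interval $\spn_j$. Let $A_t=\{j:t\in\spn_j\}$ be the set of jobs {\em alive} in $t$, and let $m_t=\min(m,|A_t|)$ be the {\em quota} of $t$. An alive job either {\em runs} or {\em waits}.

More generally, a {\em system} consists of $O(n)$ slots with lengths and integer quotas $0\le m_t\le|A_t|$, and at most $n$ jobs with spans. Consecutive slots must differ by at most one alive job and by at most one in quota. A system begins with a slot $0$ of infinite length in which no job is alive.

We count arithmetic operations and comparisons. The notation $\Ot$ hides powers of $\log n$, where $n$ is always the original number of jobs. We write $O^*(y)$ for a quantity of absolute value at most $n^{O(1)}y$. We fix a power $\Gamma$ of $n$ that is much larger than all the factors hidden in this way; these factors will not depend on $\Gamma$. For a vector $p$ we write $p(S)=\sum_{j\in S}p_j$.

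A {\em flow call} solves a minimum cost circulation problem with integer capacities $n^{O(1)}$ and costs in $\{-1,0,1\}$. Until Theorem~\ref{main}, a call on $k$ arcs is charged $\Ot(k)$ time. We also use the following known tools.

\begin{itemize}
\item {\em McNaughton's rule}~\cite{McN}. Amounts $x_{jt}\in[0,\ell_t]$ with sum $m_t\ell_t$ can be scheduled in slot $t$ so that each job with $0<x_{jt}<\ell_t$ has at most two pieces.
\item {\em Range trees}~\cite{BCKO}. For $k$ points in fixed dimension one can build canonical subsets of total size $\Ot(k)$ such that the points in any box form a disjoint union of $\Ot(1)$ of them. Counts, sums and extrema over a box take $\Ot(1)$ time. With one auxiliary node per canonical subset, the arcs from a node to a box are represented by $\Ot(1)$ arcs.
\item {\em Dynamic trees}~\cite{ST}. A flow on $k$ arcs can be decomposed in $\Ot(k)$ time into $O(k)$ triples (origin, destination, amount), ignoring cycles. If every edge has an interval of allowed values with a finite end, then in the same time one can add a circulation after which the edges strictly inside their intervals form a forest.
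\item {\em Explicit dispersers}~\cite{TUZ}. For each power of two $q\le n$ there is a family of subsets of $\mathcal J$, called {\em $q$-buckets}, such that any $q$ jobs together meet at least three quarters of the $q$-buckets. The number of $q$-buckets is within a factor $\Ot(1)$ of $q$. Each job lies in $\Ot(1)$ of them, and these are computed deterministically in $\Ot(1)$ time.
\end{itemize}

\section{Convex Programming Formulation}

By convexity each job may be run at a constant speed $w_j/p_j$, where $p_j$ is its processing time. Consider the submodular function
\[ f(S)=\sum_{t\ge1}\ell_t\min(m_t,|S\cap A_t|). \]
By Horn's construction and the max-flow min-cut theorem, our problem is
\[ \min\sum_j w_j^\alpha p_j^{1-\alpha}\qquad\text{subject to}\qquad p>0,\quad p(S)\le f(S)\ \ (S\subseteq\mathcal J). \]
Let $p^*$ be the optimum. Call $\lambda_j=p_j^*/w_j$ the {\em level} of $j$, and call $S$ {\em tight} if $p^*(S)=f(S)$. The next lemma is a case of Fujishige's theory of lexicographically optimal bases~\cite{Fuj}.

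\begin{lemma}\label{levels}
For every $\lambda$, the sets $\{j:\lambda_j<\lambda\}$ and $\{j:\lambda_j\le\lambda\}$ are tight. They are the smallest and the largest minimizer of $f(S)-\lambda w(S)$, and the minimum equals $-\sum_j(\lambda w_j-p_j^*)^+$.
\end{lemma}
\begin{proof}
Tight sets are closed under union and intersection. Each job lies in a tight set, since otherwise its processing time could be increased. The derivative of the energy in $p_j$ is $-(\alpha-1)\lambda_j^{-\alpha}$. So if $\lambda_j<\lambda_{j'}$, moving time from $j'$ to $j$ would save energy, and some tight set must contain $j$ but not $j'$. Hence both sets are tight. The rest follows from $f(S)-\lambda w(S)\ge\sum_{j\in S}(p_j^*-\lambda w_j)$, which is an equality for tight sets.
\end{proof}

\section{The Work Assignment Problem with Hubs}

We now define a class of problems that will be preserved by our reductions. Fix a system and compare its slots by length, breaking ties by index. The {\em parent} of a slot $t\ne0$ is a nearest longer slot, and $\cost(t)$ is the difference of their indices in absolute value. Slots of cost at least $d$ are at distance at least $d$ from one another. Hence the total cost is $O(n\log n)$.

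\head{Instances.}
An instance $I$ has a subset $V$ of the jobs, real {\em demands} $p_j$, a set $H$ of slots called {\em hubs}, and a set $T$ of {\em open} slots. Every hub is longer than every open slot, and the parent of an open slot is in $H\cup T$. Following parents from an open slot, we reach a first hub $h$, its {\em root}. The open slots with root $h$ form a {\em block} $B$. The diameter $\sigma_B$ of $B\cup\{h\}$ is at most the total cost of $B$. No other slot of $H\cup T$ lies between two members of $B\cup\{h\}$. Indeed, a slot between $t$ and its parent is shorter than $t$, and its chain of parents stays between them until it meets one of them.

The instance has its own quotas $0\le m_t\le|A_t|$ on $H\cup T$, where $A_t$ now refers to $V$. It also has a preorder $\preceq$ on $V\cup H$, and a total {\em priority} order on $V$ that extends the strict part of $\preceq$. Let $P_t$ consist of the $m_t$ jobs of highest priority in $A_t$. We require the following properties, where ``between'' refers to slot indices, in either order.
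\begin{enumerate}
\item[(P1)] Each job is comparable with every hub in its span. These relations, together with those between hubs, generate $\preceq$.
\item[(P2)] If $a\preceq c$ are hubs and a hub $h$ lies between them, then $a\preceq h$ or $h\preceq c$.
\item[(P3)] If $a\preceq c$ are hubs and an open slot $t$ lies between them, then for every choice of $m_t$ running jobs in $A_t$, some waiting job $j$ has $a\preceq j$ or some running job $j$ has $j\preceq c$.
\item[(P4)] For a hub $h$, we have $h\preceq j$ for $j\in P_h$ and $j\preceq h$ for $j\in A_h\setminus P_h$.
\item[(P5)] For a block $B$ with root $h$, we have $|m_t-m_{t'}|\le|t-t'|$ for $t,t'\in B\cup\{h\}$.
\end{enumerate}
The {\em size} of $I$ is $|I|=|V|+|H|+\sum_{t\in T}\cost(t)$. A system with demands is an instance with $H=\{0\}$ and the trivial preorder.

For a block $B$ with root $h$, let $R_B$ be the set of jobs that lie in $P_t$ for all $t\in B\cup\{h\}$. Let $W_B$ be the set of those that lie in $A_t\setminus P_t$ for all these $t$. By (P4), $W_B\preceq h\preceq R_B$. The other jobs alive in some slot of $B\cup\{h\}$ are {\em irregular} for $B$. There are fewer than $\kappa_B:=4\sigma_B$ of them: at most $\sigma_B$ jobs are alive in only some of these slots, and among the jobs alive in all of them $P_t$ is a top segment whose size varies by at most $2\sigma_B$. Both $R_B$ and $W_B$ are boxes in the coordinates (release, deadline, priority).

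\head{Solutions.}
A solution $x$ consists of a schedule that runs exactly $m_t$ jobs throughout each open slot $t$, and of {\em transfers} $(j,j',\varphi)$ with $j\preceq j'$, $j\ne j'$ and $\varphi>0$. Let $x_{jt}$ be the running time of $j$ in $t$. The {\em total} $b_j=b_j(x)$ is $\sum_tx_{jt}$, plus the transfers leaving $j$, minus those entering $j$. The {\em deficit} of $j$ is $(p_j-b_j)^+$ and its {\em surplus} is $(b_j-p_j)^+$. The {\em priority solution} runs $P_t$ in each $t$ and has no transfers.

A set $S\subseteq V$ is {\em closed} if $j\in S$ and $j\preceq j'$ imply $j'\in S$. Put $f(S)=\sum_{t\in T}\ell_t\min(m_t,|S\cap A_t|)$ for closed sets and $f(S)=\infty$ otherwise. Define
\[ F(S)=f(S)-p(S),\qquad \gap(S)=F(S)-\min F,\qquad \err(x)=\mathrm{deficit}(V)+\min F. \]
Expanding the definitions gives
\begin{equation}\label{cut}
\gap(S)+\err(x)=\big(f(S)-b(S)\big)+\mathrm{surplus}(S)+\mathrm{deficit}(V\setminus S).
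\end{equation}
The {\em residual network} $N(x)$ has an infinite arc $u\to v$ whenever $u\preceq v$, and an arc $j'\to j$ of capacity $\varphi$ for each transfer. For $t\in T$ and $j\in A_t$ it has arcs $j\to t$ and $t\to j$ of capacities $\ell_t-x_{jt}$ and $x_{jt}$. Flow sent from $j$ to $j'$ raises $b_j$ and lowers $b_{j'}$. The cheapest cut separating $S$ from $V\setminus S$ has capacity $f(S)-b(S)$. Thus $\err(x)$ is the maximum flow from deficits to surpluses, and solutions of error zero exist.

To store a solution, concatenate the slots of each block into one timeline. A {\em switch} is a change of status of a job in the interior of both its span and this timeline. For each block we {\em list} jobs with their initial status and their switches, leaving out the jobs of $R_B$ that always run and those of $W_B$ that always wait. The size of a solution is the number of listings, switches and transfers. Changing some amounts $x_{jt}$ and applying McNaughton's rule adds $O(1)$ to the size per changed or fractional amount.

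\head{An unknown parameter.}
We allow the demands to be nondecreasing affine functions of an unknown $\lambda$ in a {\em bracket} $[\lambda^-,\lambda^+]$. A {\em query} at a point $q$ of the bracket is answered by ``$\lambda\ge q$'' or ``$\lambda\le q$'', and narrows the bracket accordingly. Every assertion about a procedure is meant for all $\lambda$ in its final bracket; ties in comparisons may be resolved either way. Solutions and the numbers denoted by $\Delta$ and $\theta$ are always {\em explicit}, that is, independent of $\lambda$.

As in Megiddo's method~\cite{Meg}, a batch of comparisons of affine functions needs $O(\log n)$ queries, by binary search among the roots. Sorting, with a sorting network, needs $\Ot(1)$ queries. A procedure is {\em fast} if it takes $\Ot(|I|)$ time and $\Ot(1)$ queries. By Lemma~\ref{order} below, $\preceq$ is represented by a digraph of size $\Ot(|I|)$.

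\begin{lemma}\label{tidy}
In $\Ot(s+|I|)$ time, a solution of size $s$ can be replaced by one with the same totals, of size $O(|V|+\sum_B\sigma_B)$, whose transfers form a forest.
\end{lemma}
\begin{proof}
At each instant, pair the switches at which a job stops with those at which a job starts, and call each pair a {\em handover}. Unpaired switches are due to changes of quota or ends of spans, so there are $O(\sum\sigma_B)$ of them. Greedily select a fifth of the handovers so that no two contain consecutive switches of one job. A selected handover can slide until it meets another switch of one of its jobs, or an end of a span or of the timeline. Sliding moves time between its two jobs, so the handover is an edge with an interval of allowed values. After adding a circulation, all but $|V|$ selected handovers reach a limit, and each of these makes a switch disappear. After $O(\log s)$ rounds, $O(|V|+\sum\sigma_B)$ switches remain.

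If $j\in R_B$ waits throughout $B$ and $j'\in W_B$ runs throughout $B$, exchange them and compensate by a transfer from $j'$ to $j$. When no such pair is left, the jobs that deviate throughout $B$ are all of one kind. Since the quota is met, they are no more numerous than the irregular jobs and the jobs with a switch. Finally, cancel the cycles among the transfers.
\end{proof}

We apply Lemma~\ref{tidy} after every change of a solution. For the next lemma, let $\mathcal E$ be a set of $O(|I|)$ extra arcs on $V\cup\{\top,\bot\}$. They have nonnegative capacities, affine or infinite, and gains in $\{0,1\}$. A {\em move} from $x$ is a solution $x'$ together with a feasible flow on $\mathcal E$ that is conserved at $\top$ and $\bot$ and has net inflow $b_j(x')-b_j(x)$ at each job $j$.

\begin{lemma}\label{improve}
Given a bound $\Delta$ on the largest gain of a move and a constant $k$, a fast procedure finds a move whose gain is within $\Delta/\Gamma^k$ of the largest. In particular, a solution of error at most $\Delta$ can be improved fast to error at most $\Delta/\Gamma^k$.
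\end{lemma}
\begin{proof}
We replace the slot arcs of $N(x)$ by a sparse network. Let $K=\Ot(1)$ be a power of two bounding the number of buckets, over all $q$, that contain any one job. Take a block with $s_B$ listed jobs, a power of two $q\le s_B$, and a $q$-bucket. Cut the timeline at the switches and span ends of the listed jobs in the bucket. For each resulting interval $J$ create an arc of capacity $|J|/K$. Its tail is entered from the jobs of the bucket that wait during $J$, and its head leads to those that run during $J$, by infinite arcs.

The unlisted jobs of the bucket in $R_B$ (or $W_B$) form a union of boxes, at most one more than the number of its listed jobs, and this union is shared by all the intervals $J$. A listed job is attached to ranges of consecutive intervals. So range trees give a network $N'$ of size $\Ot(|I|)$.

{\em Every flow in $N'$ can be realized.} Decompose the flow into and out of the arc of $J$ by jobs. From the start of $J$, raise the running rate of the waiting jobs by $1/K$, one after another, each for $K$ times its amount. Lower the rates of the running jobs in the same way. All rates stay in $[0,1]$, are multiples of $1/K$, and sum to the quota.

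At any time an even number of rates are odd multiples of $1/K$. Sweep the timeline and keep these jobs matched in pairs, changing $O(1)$ pairs whenever a rate changes or a span ends. During the first half of the life of a pair, raise one rate by $1/K$ and lower the other; during the second half do the opposite. This preserves totals and quotas, halves the denominator, and multiplies the size by $O(1)$. After $\log K$ rounds we have a schedule of size $\Ot(|I|)$. Flow on the arcs of $\preceq$ becomes transfers.

{\em Cuts shrink by at most a factor $\gamma=\Ot(1)$.} For closed $S$, the slots contribute $\int\mu(\tau)\,d\tau$ to $f(S)-b(S)$. Here $\mu(\tau)$ is the smaller of the number of waiting jobs in $S$ and the number of running jobs outside $S$ at time $\tau$. A closed set contains $R_B$ or avoids $W_B$, so $\mu(\tau)\le s_B$. If $q\le\mu(\tau)<2q$, then half of the $q$-buckets contain a job of each kind, and their arcs at time $\tau$ must be cut. This proves the claim.

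By the max-flow min-cut theorem, a $1/\gamma$ fraction of the best move is therefore a circulation in $N'\cup\mathcal E$. Keep only its cycles of positive gain. Gains are integers, so these cycles carry at most $\Delta$ in total. Cap all capacities at $\Delta$ and round them down to multiples of $\Delta/\Gamma$, using $O(\log n)$ batches. This loses $O^*(\Delta/\Gamma)$. One flow call now gives a move after which at most $(1-1/(2\gamma))\Delta$ remains to be gained. Repeat $O(\gamma\log n)$ times with the residual arcs of $\mathcal E$ and the updated bound.

For the last statement, take arcs $\top\to j$ and $j\to\bot$ whose capacities are the deficits and the surpluses, and an infinite arc $\bot\to\top$, the only one with gain $1$.
\end{proof}

\section{An Optimal Near-Linear Algorithm}

Lemma~\ref{improve} alone would need many repetitions when the numbers have very different magnitudes. We therefore turn long slots into hubs, discard what is too small to matter yet, and solve a much smaller instance recursively.

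\subsection{Properties of the Work Assignment Problem}

The first part of the next lemma is a form of the Dushnik--Miller characterization of two-dimensional orders~\cite{DM}. A {\em class} is an equivalence class of the preorder.

\begin{lemma}\label{order}
Let $\preceq$ satisfy (P1) and (P2) and be given by reachability in a digraph of size $s$. In $\Ot(s)$ time we can find rankings $L_1,L_2$ of the classes containing hubs, both extending $\preceq$, such that for hubs $a<c$,
\[ a\preceq c\iff L_1(a)\le L_1(c),\qquad c\preceq a\iff L_2(c)\le L_2(a). \]
Define up to four {\em anchors} of a job $j$: among the hubs $a\in\spn_j$ with $j\preceq a$, one of least $L_1$ and one of least $L_2$; among those with $a\preceq j$, one of greatest $L_1$ and one of greatest $L_2$. If $j\preceq j'$ are distinct jobs, then $j\preceq a\preceq c\preceq j'$ for some $a\in\spn_j$ and $c\in\spn_{j'}$ among the anchors of the two jobs. Moreover, (P1) holds for the restriction of $\preceq$ to any set of jobs and hubs that includes the anchors of its jobs.
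\end{lemma}
\begin{proof}
By (P2), a hub between two equivalent hubs is comparable with them. So the hubs of one of two incomparable classes all lie to the left of the hubs of the other. Define $L_1$ by repeatedly removing the rightmost minimal class. This is a topological sort in which components without hubs are removed as soon as possible.

Suppose that $C$ is left of an incomparable class $C'$ and is removed first. At that moment some minimal class $C''\preceq C'$ remains. It is incomparable with $C$, so it lies left of $C$. Then (P2) gives $C''\preceq C$ or $C\preceq C'$, a contradiction. Thus $L_1$ ranks incomparable classes from right to left, which proves the first equivalence. The ranking $L_2$ is symmetric.

Let $j\preceq j'$. Let $a$ be the upper $L_1$-anchor of $j$ and $c$ the lower $L_1$-anchor of $j'$. By (P1) they exist and $L_1(a)\le L_1(c)$. If $a\le c$ we are done, so let $a>c$. If $a\in\spn_{j'}$, then $a\preceq j'$, because $j'\preceq a$ would give $c\preceq a$ and make $a$ and $c$ equivalent. So $a$ can serve as both hubs. Likewise $c$ can if $c\in\spn_j$. Otherwise $\spn_{j'}$ starts strictly before $\spn_j$. The same argument with $L_2$ fails only if $\spn_j$ starts strictly before $\spn_{j'}$, so one of the two succeeds.

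Finally, let $j\preceq c$ for a hub $c$ to the right of $\spn_j$. The upper $L_1$-anchor $a$ of $j$ has $a<c$ and $L_1(a)\le L_1(c)$, so $j\preceq a\preceq c$. The other three cases are symmetric.
\end{proof}

We store $\preceq$ by $L_1$, $L_2$ and a topological ranking of all the classes; the last decides the relation of a job to the hubs in its span. The generating relations in (P1) are then described by boxes.

For a solution $x$ and $\theta>0$, call an open slot {\em frozen} if $\ell_t\ge\theta$ and {\em short} otherwise. Let $G(x,\theta)$ consist of the arcs of $N(x)$ of capacity at least $\theta/n$ that do not touch short slots, and let $\sqsubseteq$ denote reachability in it. Define new priorities by a topological ranking of its classes, breaking ties by the old priorities.

\begin{lemma}\label{freeze}
\begin{enumerate}
\item[(i)] With the frozen slots as additional hubs, $\sqsubseteq$ and the new priorities satisfy (P1)--(P5). The sets $P_h$ of the old hubs are unchanged.
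\item[(ii)] Given $O(|I|)$ pairs of jobs $j\sqsubseteq j'$ with amounts of total $O^*(\theta/\Gamma)$, we can send each amount from $j$ to $j'$ in $N(x)$ and obtain the resulting solution.
\end{enumerate}
Both constructions are fast.
\end{lemma}
\begin{proof}
(i) In a frozen slot $t$, let $Q_t$ consist of $m_t$ jobs with the largest amounts $x_{jt}$. These have $x_{jt}\ge\ell_t/n$, and the other alive jobs have $\ell_t-x_{jt}\ge\ell_t/n$. So $t\to j$ is an arc for $j\in Q_t$, and $j\to t$ is an arc for $j\in A_t\setminus Q_t$. This gives (P4) for new hubs. For old hubs, (P4) and the tie-breaking rule show that $P_h$ is unchanged. New blocks with their roots are contained in old ones, which gives (P5).

We modify the graph without changing reachability. Of $\preceq$ keep only the generating relations. For an arc $j'\to j$ that reverses a transfer, take $j\preceq a\preceq c\preceq j'$ from Lemma~\ref{order} and replace the arc by $j'\to c$, $c\to a$ and $a\to j$. Each new arc stands for a path of at most three original arcs. Now jobs are adjacent only to hubs in their spans, and (P1) follows. As in Lemma~\ref{improve}, the graph has a representation of size $\Ot(|I|)$.

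Call a path from a hub $a$ to a hub $c$ with no inner hub a {\em link}. It is (1) a relation $a\preceq c$, or (2) a path $a\to j\to c$ with $a,c\in\spn_j$, or (3) an added arc, in which case $c\preceq a$ and both lie in one new class. We claim:
\begin{quote}
$(*)$ If a hub $h$ lies between the ends of a link from $a$ to $c$, then either $h\sqsubseteq c$, or $G(x,\theta)$ has a path of at most two arcs to $h$ from $a$ (from $c$, for type 3).
\end{quote}
For type 1 this is (P2) if $h$ is old, and (P3) applied to $Q_h$ if $h$ is new. For type 2, one of $j\to h$ and $h\to j$ is an arc. For type 3, apply the first case to $c\preceq a$.

A path between two hubs either visits a given slot between them or has a link that jumps over it. So $(*)$ gives (P2). For (P3), use the old (P3) on a jumping link of type 1 or 3, and the job $j$ itself on a link of type 2.

(ii) Within a class we route along an in-tree and an out-tree of its strong component. By Lemma~\ref{order} it then suffices to route between hubs $a\sqsubseteq h$ of different classes, say with $a<h$. Choose at most one outgoing arc at each node so that, from any hub, the chosen arcs lead through its own component and then through components without hubs to the class of least new rank $L_1$ strictly above it. These arcs form a forest. They are found by one pass over the components in reverse topological order and a backward search in each component.

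Follow the forest from $a$. If the current hub $u$ is strictly below $h$, the next hub $v$ has $L_1(v)\le L_1(h)$. If also $v<h$, then $v\sqsubseteq h$. So we either enter the class of $h$, or jump over $h$ by a link ending at a hub $v$ with $L_1(v)\le L_1(h)$. In the second case $(*)$ gives a path of at most two arcs to $h$, or else $h\sqsubseteq v$, and then $v$ is in the class of $h$.

The stopping point is found with jump pointers. The only nontrivial search in $(*)$ is for a job $j$ with $u\preceq j$ and an arc $j\to h$, where $u$ is an old hub. As in the proof of Lemma~\ref{order}, if $u<h$ and $j\in A_h$, then $u\preceq j$ holds exactly when the old rank $L_1(u)$ is at most that of the lower $L_1$-anchor of $j$. So we store the best such $j$ for each $h$, and likewise for $L_2$.

Each route consists of $O(1)$ arcs and $O(1)$ paths in fixed forests. Subtree sums give the total flow on every arc, which is $O^*(\theta/\Gamma)<\theta/n$. Flow decomposition turns it into $\Ot(|I|)$ changes of transfers and of amounts $x_{jt}$.
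\end{proof}

The sets $R_B$ and $W_B$ may be huge, but a few of their jobs can stand for the others.

\begin{lemma}\label{reps}
A fast procedure chooses, for every block $B$ of an instance, $\Ot(\kappa_B)$ {\em representatives} in $W_B$ with the following property. For any other $j\in W_B$ and any hub $c\in\spn_j$, there are $3\kappa_B$ representatives $j'$ each of which either satisfies $j\preceq j'$, or is alive in $c$ and compares with $c$ exactly as $j$ does. In particular, if $a\preceq j$ for a hub $a$, then $a\preceq j'$ for $3\kappa_B$ representatives. The same holds for $R_B$ with $\preceq$ reversed.
\end{lemma}
\begin{proof}
Split each $W_B$ into canonical subsets. For each subset that occurs, fix a slot common to all its spans. Give each of its jobs a word with one letter for each hub from that slot rightwards. The letter is $3$, $2$ or $1$ if the hub is in the span and the job is strictly above, equivalent to, or strictly below it. It is $0$ if the hub is outside the span.

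Suppose that the word of $j'$ is lexicographically at least that of $j$. If they first differ at a hub $h\in\spn_j$, then $j\preceq h\preceq j'$. Otherwise they agree at all the hubs of $\spn_j$ under consideration. Two words are compared by one range query: if the jobs have different ranks, we ask whether a hub in the common part of their spans has a rank weakly between them.

Sort each canonical subset once by these words, and once by the words read leftwards. For $B$, take the $3\kappa_B$ greatest jobs in both orders from each of its subsets. For the last assertion about $W_B$, (P1) gives $c\in\spn_j$ with $a\preceq c\preceq j$.
\end{proof}

\head{The reduced instance.}
Let $\err(x)\le\theta/\Gamma^2$ and let $g\ge1$ be an integer. Apply Lemma~\ref{freeze}; from now on $P_t$ refers to the new priorities. Let $Z^+$ consist of the jobs reachable in $G(x,\theta)$ from a job of deficit at least $\theta$. Let $Z^-$ consist of those that reach a job of surplus at least $\theta$. These sets are disjoint since $\err(x)<\theta/n$. The $\sqsubseteq$-classes of the remaining jobs are {\em free}. Call $S$ {\em admissible} if it is closed under $\sqsubseteq$, contains $Z^+$ and avoids $Z^-$. By (\ref{cut}),
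\begin{equation}\label{adm}
\gap(S)=O^*(\theta)\ \text{ if $S$ is admissible},\qquad \gap(S)\ge\theta/(2n)\ \text{ otherwise.}
\end{equation}

Obtain $x^\circ$ from $x$ as follows. Delete the transfers smaller than $\theta/n$. In each frozen slot, round the amounts at distance less than $\theta/n$ from $0$ or $\ell_t$ to that value. Restore the sum by changing the other amounts by less than $\theta$ in total. This is possible because their sum is within less than $\ell_t$ of the required multiple of $\ell_t$. In $x^\circ$, frozen slots and transfers contribute nothing to $f(S)-b(S)$ for admissible $S$.

Let $b^\circ$ be the totals obtained from $x^\circ$ by running $P_t$ in every short slot, and put $e=p-b^\circ$. Then $e_j=O^*(\theta)$ for free jobs, and for admissible $S$,
\begin{equation}\label{rho}
F(S)=\sum_{t\text{ short}}\ell_t\rho_t(S)-e(S),\qquad
\rho_t(S)=\min\big(|P_t\setminus S|,\ |S\cap(A_t\setminus P_t)|\big).
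\end{equation}

{\em Keep} the short slots in decreasing order of length as long as their total cost is at most $g$. Let $\delta_1$ be the length of the next one. Sort the free classes $C$ by decreasing $|e(C)|$ and call the first $14g$ {\em large}. Let $\delta_2$ be the value of the next one. A missing value is taken to be $0$. Put $\delta=\max(\delta_1,\delta_2)$, which is $O^*(\theta)$ and may depend on $\lambda$.

The kept slots form blocks with $\sum\kappa_B\le4g$. Let $U$ contain one job from each large class and, for each of these blocks, the following jobs:
\begin{itemize}
\item the irregular jobs and the representatives, with respect to $\sqsubseteq$;
\item $\kappa_B$ jobs from each of $R_B\cap Z^-$ and $W_B\cap Z^+$, or all of them if there are fewer.
\end{itemize}
Jobs outside $U$ are {\em omitted}. The instance $I'$ has job set $U$ and the kept slots as its open slots. Its hubs are their roots and the anchors of the jobs in $U$. The preorder $\sqsubseteq$ and the new priorities are restricted to $I'$, and its quotas are $|P_t\cap U|$.

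To define its demands, put $e'_j=e(C)$ for one job $j\in U\cap C$ in every free class $C$ that meets $U$. Put $e'_j=\pm\Gamma^2\theta$ on $Z^\pm\cap U$, and $e'_j=0$ elsewhere. The demands $p'$ are $e'$ plus the totals of the priority solution of $I'$. We use primes for the functions of $I'$, and put $\chi=e(Z^+)-e'(Z^+\cap U)$.

\begin{lemma}\label{reduce}
$I'$ is an instance of size $\Ot(g)$, it is constructed fast, and its priority solution has error at most $\Gamma\theta$. Moreover:
\begin{enumerate}
\item[(i)] $\min F'=\min F+\chi+O^*(\delta)$;
\item[(ii)] $\gap'(S\cap U)\le\gap(S)+O^*(\delta)$ for every admissible $S$;
\item[(iii)] every $S'$ with $\gap'(S')\le\Gamma\theta$ equals $S\cap U$ for an admissible $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The size and time follow from the preceding lemmas and range queries. Property (P1) follows from Lemma~\ref{order}, and (P2) and (P4) are inherited. So is (P5), since all quotas in a block and its root decrease by $|R_B\setminus U|$.

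Suppose that a choice of running jobs in $t\in B$ violates (P3) in $I'$ for $a\sqsubseteq c$. The root $h$ of $B$ lies weakly between $a$ and $c$. So $a\sqsubseteq h$ or $h\sqsubseteq c$, and by symmetry we assume the former. Then all of $R_B\cap U$ runs, and hence fewer than $\kappa_B$ jobs of $W_B\cap U$ run. No omitted $j\in R_B$ has $j\sqsubseteq c$, since a running representative would have the same property. No omitted $j\in W_B$ has $a\sqsubseteq j$, since $3\kappa_B$ representatives would then have to run. Adding $R_B\setminus U$ to the running jobs therefore violates (P3) before the restriction, contrary to Lemma~\ref{freeze}.

Apply (\ref{cut}) to the priority solution of $I'$. The set $Z^+\cap U$ shows that its error is $O^*(\theta)$. It follows that a set $S'$ with $\gap'(S')\le\Gamma\theta$ is closed, contains $Z^+\cap U$ and avoids $Z^-$.

For admissible $S$ we have $\rho'_t(S\cap U)\le\rho_t(S)$ in each kept slot. So (\ref{rho}) gives
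\begin{equation}\label{cmp}
F'(S\cap U)\le F(S)+\chi+O^*(\delta).
\end{equation}
We show that each $S'$ as in (iii) has an admissible extension $S$ with $\rho_t(S)=\rho'_t(S')$ in all kept slots. Then (\ref{cmp}) is an equality for this $S$. As the minimizers of $F$ are admissible by (\ref{adm}), all three statements follow.

Call a block {\em critical} if fewer than $\kappa_B$ jobs of $R_B\cap U$ lie outside $S'$ and fewer than $\kappa_B$ jobs of $W_B$ lie in $S'$. Taking unions over the critical blocks, put
\[ X=S'\cup Z^+\cup\bigcup(R_B\setminus U),\qquad Y=(U\setminus S')\cup Z^-\cup\bigcup(W_B\setminus U). \]
We claim that no $u\in X$ and $v\in Y$ satisfy $u\sqsubseteq v$.

\textbf{Case 1:} $u\ne v$. Then $u\sqsubseteq c\sqsubseteq v$ for a hub $c$. If $u\in R_B\setminus U$ with $B$ critical, then $3\kappa_B$ representatives in $R_B$ lie below $c$. One of them is in $S'$, and we replace $u$ by it. We treat $v$ symmetrically. Now $u\in S'\cup Z^+$ and $v\in(U\setminus S')\cup Z^-$. This is impossible, because $S'$ is closed in $U$, contains $Z^+\cap U$ and avoids $Z^-$, while the disjoint sets $Z^+$ and $Z^-$ are closed upwards and downwards respectively.

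\textbf{Case 2:} $u=v$. This job is omitted. It cannot lie in $R_B\cap Z^-$ or $W_B\cap Z^+$ with $B$ critical, since $U$ would contain $\kappa_B$ jobs of that set. So $u\in W_B\cap R_{B'}$ for two critical blocks. By symmetry let $\kappa_B\ge\kappa_{B'}$. Apply Lemma~\ref{reps} to $u\in W_B$ and the root $h'$ of $B'$. Among the $3\kappa_B$ representatives, fewer than $\kappa_B$ are in $S'$, fewer than $\kappa_{B'}$ are in $R_{B'}\setminus S'$, and fewer than $\kappa_{B'}$ are irregular for $B'$. Take any other one, $j'$. Either $u\sqsubseteq j'$, or $j'$ is alive in $h'$ and compares with it as $u$ does. In the latter case $j'\in W_{B'}$. From $j'\sqsubseteq h'\sqsubseteq u$ we then get $u\sqsubseteq h'\sqsubseteq j'$. Since $j'\in Y$ and $j'\ne u$, this contradicts Case 1.

Let $S$ be the closure of $X$ under $\sqsubseteq$. It is admissible and $S\cap U=S'$. In a critical block, omitted jobs contribute to neither argument of $\rho_t$. In any other block, suppose that $\kappa_B$ jobs of $R_B\cap U$ lie outside $S'$; the other possibility is symmetric. Then $S$ avoids $W_B$. In both instances the minimum is attained by the second argument, which counts only irregular jobs.
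\end{proof}

A solution of $I'$ may use transfers far larger than the capacities in $G(x,\theta)$. We must shrink them before they can be realized, and do so without increasing the error.

\begin{lemma}\label{lift}
From a solution $y$ of $I'$ with error at most $\Delta'\le\Gamma\theta$, a fast procedure obtains a solution of $I$ with error at most $\Delta'+\Gamma\delta$.
\end{lemma}
\begin{proof}
If $\Delta'+\Gamma\delta\ge\theta/\Gamma^2$, return $x$. Otherwise we proceed in four stages.

{\em Combining the schedules.} Extend the schedule of $y$ by giving each omitted job its status in $P_t$. Within a block of $I$ and its root, $P_t$ and $P_{t'}$ differ in $O(|t-t'|)$ jobs, and $P_h$ is unchanged at the root. So this schedule has size $O(|I|)$ along the kept slots. Extend it across the other slots of each block, making only the changes forced by spans and quotas and undoing them at the next kept slot. In a block without kept slots use $x^\circ$. This gives a schedule $\hat y$ of size $O(|I|)$.

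At any time, equally many jobs run only in $x^\circ$ and only in $\hat y$. Keep them matched during a sweep, as in Lemma~\ref{improve}. Each pair shares one processor during its life $J$. The job from $\hat y$ receives one piece as long as the part of $J$ in kept slots, and the other job receives the rest. With the transfers of $x^\circ$ we get a solution $z$. Its totals are those obtained by using $\hat y$ in the kept slots and $x^\circ$ elsewhere.

{\em Virtual transfers.} A pair $(u,v)$ with $u\in V\cup\{\top\}$ and $v\in V\cup\{\bot\}$ is {\em safe} if no admissible $S$ has $u\in S\cup\{\top\}$ and $v\notin S$. Let $\varphi$ be a list of {\em virtual} transfers on safe pairs. Let $\hat b$ be $b(z)$ plus the virtual outflow minus the virtual inflow, and put
\[ D(z,\varphi)=\sum_j(p_j-\hat b_j)^+-(\text{virtual outflow of }\top)+\min F. \]
Restricting the sum to a minimizer of $F$, which is admissible, shows that $D\ge0$. Also $D(z,0)=\err(z)$.

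We create three groups of virtual transfers. The first consists of the transfers of $y$. The demands of $I'$, and hence the total deficit of $y$, are $O^*(\Gamma^2\theta)$, and the totals of $y$ sum to $O^*(\theta)$. So these totals are $O^*(\Gamma^2\theta)$, and so are the transfers, which form a forest.

Secondly, within each free class $C$ we redistribute $\hat b(C)$ so that $\hat b_j=p_j(\lambda_C)$ for all $j\in C$, where $\lambda_C$ is the explicit solution of $\sum_{j\in C}p_j(\lambda_C)=\hat b(C)$. If all demands in $C$ are constant, we instead meet all but one of them exactly. For every $\lambda$, no two of the numbers $p_j-\hat b_j$ in $C$ now have opposite signs. These transfers are also $O^*(\Gamma^2\theta)$.

Thirdly, we send $\Gamma^3\theta$ from $\top$ to each job of $Z^+$, and from each job of $Z^-$ to $\bot$. This makes $p_j-\hat b_j$ positive on $Z^+$ and negative on $Z^-$.

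Let $b'$ be the totals of $y$. Up to $O^*(\delta)$, a free class $C$ contributes $((p'-b')(C\cap U))^+$ to $D$. The set $Z^-$ contributes nothing. The set $Z^+$ and the outflow of $\top$ together contribute $\chi+(p'-b')(Z^+\cap U)+O^*(\delta)$. By Lemma~\ref{reduce}(i), $D\le\Delta'+\Gamma\delta$.

{\em Shrinking the virtual transfers.} Use Lemma~\ref{improve} with the following extra arcs. Each virtual transfer $(u,v)$ gives an arc $v\to u$ of gain $1$ whose capacity is its amount. All other arcs have gain $0$. They are $\top\to j$ of capacity $(p_j-\hat b_j)^+$, $j\to\bot$ of capacity $(\hat b_j-p_j)^+$, and infinite arcs $j\to\top$, $\bot\to j$ and $\bot\to\top$. We interpret flow on $v\to u$ as a decrease of the virtual transfer. By conservation at $\top$, a move decreases $D$ by at least its flow on $\bot\to\top$. So {\em no} move increases $D$.

The change from $(z,\varphi)$ to $(x,0)$ is a circulation on these arcs and $N(z)$, except that it may send $\err(x)-D\le\theta/\Gamma^2$ directly from $\top$ to $\bot$. Removing the cycles that do so leaves a move after which the virtual transfers total $O^*(\theta/\Gamma^2)$. Initially they total $O^*(\Gamma^3\theta)$. Hence Lemma~\ref{improve} yields a new pair $(z,\varphi)$ with $D\le\Delta'+\Gamma\delta$ and virtual total $O^*(\theta/\Gamma^2)$. In particular $\err(z)=O^*(\theta/\Gamma^2)$.

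{\em Realizing them.} Define $Y^\pm$ for $z$ and the threshold $\theta/\Gamma$ as $Z^\pm$ were defined for $x$ and $\theta$. They are disjoint. For a safe pair $(u,v)$, either $u$ reaches $v$ in $G(z,\theta/\Gamma)$, or $u\in Y^-$, or $v\in Y^+$. Otherwise the union of $Y^+$ with the jobs reachable from $u$ (none if $u=\top$) would have gap $O^*(\theta/\Gamma)$ by (\ref{cut}). It would be admissible by (\ref{adm}), contradicting safety.

Replace each virtual transfer by a real flow of the same amount, using Lemma~\ref{freeze}(ii). In the first case send it from $u$ to $v$, which leaves $\hat b$ unchanged. In the second, send it from $u$ to a job of surplus at least $\theta/\Gamma$, which increases no deficit. In the third, send it to $v$ from a job of deficit at least $\theta/\Gamma$; the decrease of that deficit pays for the change at $u$. So $D$ does not increase, and it is now the error of a solution.
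\end{proof}

The bound in Lemma~\ref{lift} depends on $\lambda$, whereas Lemma~\ref{improve} needs an explicit one.

\begin{lemma}\label{explicit}
Given $x$ with $\err(x)\le\varepsilon$, where $\varepsilon$ is affine in $\lambda$, a fast procedure finds a solution and an explicit bound $\Delta\le\Gamma\varepsilon$ on its error.
\end{lemma}
\begin{proof}
Narrow the bracket so that no $p_j-b_j$ changes sign in it, and then query its midpoint. Suppose that $\lambda$ is in the lower half. Then each surplus lies between one half and the whole of its value at $\lambda^-$, which we call its {\em estimate}. In the upper half the same holds for deficits at $\lambda^+$, and the proof is symmetric.

The estimates and the capacities of $N(x)$, together with $0$ and $\infty$, take $O(|I|)$ values. Find consecutive values $\tau_0<\tau_1$ with $\tau_0\le\varepsilon\le\tau_1$. If $\tau_1\le\Gamma\varepsilon$, return $x$ and $\Delta=\tau_1$.

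Otherwise let $X$ be the set of jobs that reach, in $G(x,\tau_1)$, a job with estimate at least $\tau_1$; put $X=\emptyset$ if $\tau_1=\infty$. No job of $X$ has deficit above $\varepsilon$, since then a flow larger than $\err(x)$ would exist. By Lemma~\ref{freeze}(ii), send $\tau_1/\Gamma\ge\varepsilon$ from each job of $X$ to such a job. Now $X$ has no deficit, and $b(X)$ is unchanged. For $S=V\setminus X$ we have $f(S)-b(S)=O^*(\tau_0)$, and each surplus in $S$ is at most $\tau_0$. By (\ref{cut}) we may return $\Delta=\Gamma\tau_0$.
\end{proof}

\subsection{The HUB Algorithm}

We measure progress by a potential that is never computed. Regard $\top$ as belonging to every set and $\bot$ to none. Two elements of $V\cup\{\top,\bot\}$ lie in the same {\em $\Delta$-cell} if no set of gap at most $\Delta$ separates them. Put
\[ \Phi(\Delta)=(\text{number of $\Delta$-cells})+\sum_{t\in T:\ \ell_t\le\Delta}\cost(t). \]
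This function is nondecreasing and lies between $0$ and $|I|+2$. A procedure that receives a solution with error bound $\Delta$ {\em advances by $g$} if it returns one with an error bound $\Delta^+\le\Delta$ such that $\Delta^+=0$ or $\Phi(\Delta^+)\le\Phi(\Delta)-g$. We use two mutually recursive procedures.

\begin{algorithm}[h!]
\caption{Step$(I,x,\Delta,g)$}
\begin{algorithmic}[1]
\STATE Put $\theta=\Delta/\Gamma^2$ and improve $x$ to error at most $\theta/\Gamma^2$ (Lemma~\ref{improve}).
\STATE Build the reduced instance $I'$ and its priority solution $y$.
\STATE $(y,\Delta')\leftarrow$ Advance$(I',y,\Gamma\theta,g)$.
\STATE Apply Lemmas~\ref{lift}, \ref{explicit} and \ref{improve}, in this order, and return a solution of $I$ with an explicit error bound $\Delta^+\le\max(\Delta',\delta)/\Gamma^3$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{step}
If the call in line 3 advances by $g$, then so does Step.
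\end{lemma}
\begin{proof}
Fix $\lambda$ in the final bracket and assume $\Delta^+>0$. Note that $\Delta^+\le\theta/\Gamma^2$. By (\ref{adm}), sets of gap at most $\Delta^+$ are admissible, and admissible sets have gap at most $\Delta$.

\textbf{Case 1:} $\Delta'>\Gamma\delta$. Then $\Phi'(\Gamma\theta)-\Phi'(\Delta')\ge g$. On $U\cup\{\top,\bot\}$, the $\Delta$-cells of $I$ refine the $\Gamma\theta$-cells of $I'$ by Lemma~\ref{reduce}(iii). The $\Delta'$-cells of $I'$ refine the $\Delta^+$-cells of $I$ by Lemma~\ref{reduce}(ii). So the number of cells drops at least as much in $I$ as in $I'$. Every kept slot with length in $(\Delta',\Gamma\theta]$ has length in $(\Delta^+,\Delta]$. Hence $\Phi$ drops by at least $g$.

\textbf{Case 2:} $\Delta'\le\Gamma\delta$. Put $\eta=\delta/\Gamma>\Delta^+$. If $\delta_1\ge\eta$, then the kept slots and the next one have lengths in $(\Delta^+,\Delta]$ and total cost above $g$, and we are done. So let $\delta_1<\eta$. There are then $14g$ large classes, each with $|e(C)|\ge\delta$.

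By submodularity, the gap of a union or an intersection is at most the sum of the gaps. So there is a chain $S_0\subset S_1\subset\dots\subset S_q$ of sets of gap $O^*(\eta)$ whose successive differences are the $\eta$-cells other than those of $\top$ and $\bot$. These sets are admissible by (\ref{adm}). Order the jobs as they enter the chain, putting those outside $S_q$ last.

Call a difference {\em exceptional} if, for some block $B$ of kept slots, it contains an irregular job, one of the last $\kappa_B$ jobs of $R_B$, or one of the first $\kappa_B$ jobs of $W_B$. At most $3\sum\kappa_B\le12g$ differences are exceptional. Adding any other difference leaves $\rho_t$ unchanged in every kept slot. Indeed, if it contains a job of $R_B$, then $\kappa_B$ jobs of $R_B$ are still outside afterwards. So no job of $W_B$ is inside, and $\rho_t$ counts only irregular jobs, both before and after. The case of $W_B$ is symmetric. By (\ref{rho}), a difference $C$ that is not exceptional has $|e(C)|=O^*(\eta)<\delta$.

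Each free class is contained in an $\eta$-cell, so at least $2g$ large classes are properly contained in their $\eta$-cells. On the other hand, admissible sets separate the free classes from each other, from $Z^\pm$, and from $\top$ and $\bot$. So each free class is a union of $\Delta$-cells. Thus at least $2g$ of the $\Delta$-cells share their $\eta$-cell with another one, and the number of cells drops by at least $g$.
\end{proof}

When the demands depend on $\lambda$, passing every query up the recursion would be too expensive. Instead, each call guesses the answers and has its guesses checked afterwards. Since the demands are nondecreasing and $f$ is submodular, the smallest minimizer of $F$ grows with $\lambda$. Let $k(\lambda)$ be its cardinality. For a given value of $\lambda$, it is read from a solution of error zero: the smallest minimizer consists of the jobs reachable from a deficit in the residual network.

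\begin{lemma}\label{flat}
If a given set $S$ minimizes $F$ at both ends of the bracket, then solving one instance with constant demands exactly gives a solution of error zero throughout the bracket.
\end{lemma}
\begin{proof}
Take the demands $p_j(\lambda^-)$ on $S$ and $p_j(\lambda^+)$ outside $S$. For these demands $S$ is optimal among its subsets and among its supersets, so by submodularity it is a minimizer. By (\ref{cut}), an exact solution has $b(S)=f(S)$, no surplus in $S$ and no deficit outside $S$. All three facts remain true for every $\lambda$ in the bracket.
\end{proof}

Let $\beta=\lceil\log_2n\rceil^2+1$, and let $g$ be a power of $\beta$.

\begin{algorithm}[h!]
\caption{Advance$(I,x,\Delta,g)$}
\begin{algorithmic}[1]
\STATE If $g=1$, solve $I$ directly and return the solution with error bound $0$.
\WHILE{$\Delta>0$ and fewer than $\beta$ steps have been accepted}
\IF{the demands are constant}
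\STATE Run Step$(I,x,\Delta,g/\beta)$ and accept its output as the new $(x,\Delta)$.
\ELSIF{$k(\lambda^-)=k(\lambda^+)$}
\STATE Return the solution of Lemma~\ref{flat} with error bound $0$.
\ELSE
\STATE Put $\bar k=(k(\lambda^-)+k(\lambda^+))/2$. Run Step$(I,x,\Delta,g/\beta)$ on a copy of the bracket. Answer each query $q$ by ``$\lambda\ge q$'' if $k(q)<\bar k$, and by ``$\lambda\le q$'' otherwise.
\STATE Put to the caller the at most two queries that define the final copy of the bracket. Accept the output of Step if the answers agree; otherwise discard it.
\ENDIF
\ENDWHILE
\STATE Return $(x,\Delta)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{advance}
If $|I|=\Ot(g)$, then Advance advances by $g$, takes $\Ot(g)$ time and puts $\Ot(1)$ queries to its caller. Consequently a fast procedure finds a solution of error zero for any instance.
\end{lemma}
\begin{proof}
For $g=1$ the instance has size $\Ot(1)$, so any strongly polynomial method will do. Constant demands need one maximum flow. Otherwise compute the at most $|V|$ breakpoints of $\min F$ as a function of $\lambda$~\cite{GGT}, locate $\lambda$ among them, and apply Lemma~\ref{flat}.

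For $g>1$, each accepted step advances by $g/\beta$, by induction and Lemma~\ref{step}. This holds throughout the verified bracket, so $\beta$ accepted steps advance by $g$. To reach error zero, start from the priority solution, with its total deficit at $\lambda^+$ as the error bound, and take the least power $g>|I|+2$ of $\beta$. The potential cannot drop by this much.

We turn to the running time. The size bound of Lemma~\ref{reduce} does not depend on the depth of the recursion, and Step is fast apart from its line 3. For constant demands the time therefore satisfies $T_0(g)\le\beta T_0(g/\beta)+\Ot(g)$, so $T_0(g)=\Ot(g)$. In particular $k(q)$ can be evaluated in $\Ot(|I|)$ time.

In general, suppose that a step is discarded. Then the caller has either moved $\lambda^+$ to a point with $k<\bar k$, or moved $\lambda^-$ to a point with $k\ge\bar k$. So $k(\lambda^+)-k(\lambda^-)$ is at least halved, and at most $\log_2n+1$ steps are discarded. This bounds the number of queries put to the caller. Each step asks $\Ot(1)$ queries, including those of its recursive call, and each of them costs one evaluation of $k$. Hence
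\[ T(g)\le(\beta+\log_2n+1)\,T(g/\beta)+\Ot(g). \]
The depth is $O(\log n)$ and $(1+(\log_2n+1)/\beta)^{O(\log n)}=O(1)$. Thus $T(g)=\Ot(g)$.
\end{proof}

Our main algorithm, which we call HUB, splits the jobs at their median level.

\begin{algorithm}[h!]
\caption{HUB}
\begin{algorithmic}[1]
\STATE Starting with $X=\mathcal J$, find the median level $\lambda_X$ of $X$ using Lemma~\ref{advance}.
\STATE Give speed $1/\lambda_X$ to the jobs of that level. Recurse on the jobs of $X$ of smaller level and on those of larger level.
\STATE When all speeds are known, find a solution of error zero for the original system with demands $p^*$, and assign its pieces to processors.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{main}
For every $m$ and every $\alpha>1$, HUB produces an exactly optimal schedule, with $O(n)$ preemptions. It performs $n\log^{O(1)}n$ deterministic operations, and flow calls on $n\log^{O(1)}n$ arcs in total. On rational input all its numbers have polynomial bit length. The problem is therefore solvable in strongly polynomial time $n^{1+o(1)}$ by a deterministic algorithm, and in expected time $n\log^{O(1)}n$ by a Las Vegas algorithm.
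\end{theorem}
\begin{proof}
{\em Subproblems.} Let $X$ be a set in the recursion, and let $Y$ be the set of jobs whose levels are smaller than those of $X$. Let $m^X_t$ be $m-|Y\cap A_t|$, truncated to the range $[0,|X\cap A_t|]$. With these quotas the function of $X$ is $S\mapsto f(S\cup Y)-f(Y)$. Since $Y$ is tight, the conclusions of Lemma~\ref{levels} hold for $X$ with the original levels.

Call a slot {\em mixed} if $0<m^X_t<|X\cap A_t|$. At each depth of the recursion a slot is mixed for at most one set $X$. The quota $m^X_t$ changes by at most one from slot to slot. So in a maximal run of unmixed slots with the same alive jobs of $X$, it is either constant or at most $1$. In each such run delete the slots of quota $0$ and merge the others. The resulting list is obtained from that of the calling subproblem by one sweep. Its length and the total variation of its quotas are $O(|X|+\text{number of mixed slots})$. Inserting that many slots of length zero makes it a system. Hence the instances at one depth have total size $\Ot(n)$.

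{\em The median.} Let $\lambda_X$ be the $\lceil|X|/2\rceil$-th smallest level in $X$. Apply Lemma~\ref{advance} with demands $\lambda w_j$ and the bracket $[0,1+\max_j(d_j-r_j)/w_j]$. By Lemma~\ref{levels}, $\lambda_X\ge q$ holds exactly when $k(q)<|X|/2$. We answer the $\Ot(1)$ queries by this test. We obtain a bracket with $\lambda^-\le\lambda_X<\lambda^+$ and explicit totals $b$ such that, throughout the bracket,
\[ \sum_{j\in X}(\lambda w_j-b_j)^+=-\min F=\sum_{j\in X}(\lambda w_j-p_j^*)^+. \]
The right side has a breakpoint at $\lambda_X$. So $\lambda_X$ equals $\lambda^-$ or one of the numbers $b_j/w_j$, and binary search with the same test finds it. An exact solution at $\lambda_X$ gives the smallest and the largest minimizer, and hence the split in line 2. Both remaining parts have at most $|X|/2$ jobs. The depth is $O(\log n)$ and the total time is $\Ot(n)$.

{\em The schedule.} For demands $p^*$ we have $\min F=0$ and $p^*(\mathcal J)=f(\mathcal J)$. So a solution of error zero has $b=p^*$. The original system allows no transfers and has one block. By Lemma~\ref{tidy} the solution is a schedule with $O(n)$ pieces, of which at most $m$ run at any time. A sweep assigns them to processors.

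{\em Bit length.} Scale the input to integers. The slope of a demand is a sum of works, so every slope that occurs is an integer of size $O^*(w(\mathcal J))$. Explicit numbers arise only by addition, subtraction, and multiplication or division by such a slope or by an integer $n^{O(1)}$. There are polynomially many operations, and the product of all divisors is a common denominator. So all bit lengths are polynomial.

Implementing the flow calls by \cite{BCK} or by \cite{Wice} gives the two time bounds.
\end{proof}

The same bounds hold for $P|r_j,d_j,pmtn|-$ with arbitrary real data. By Lemma~\ref{advance} we find a solution of error zero. The instance is feasible exactly when no deficit remains, and any surplus is simply left idle.

\head{Relation of HUB with earlier algorithms.}
BAL~\cite{ABKL} and the algorithm of \cite{AAG} determine one speed per phase, beginning with the highest. Splitting the jobs recursively by a minimum cut is the decomposition method of \cite{Fuj,SSS}. The use of arcs of large residual capacity to obtain strong polynomiality goes back to Tardos~\cite{Tar}, and working in a smaller network that preserves reachability along such arcs is due to Orlin~\cite{Orl}. Simulation at an unknown parameter is Megiddo's idea~\cite{Meg}. What we add is a reduced instance of size $\Ot(g)$ that is again of the same kind, the exact lifting of its solutions, and a way of guessing that keeps the overhead of the parametric recursion polylogarithmic.

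\section{Makespan Minimization with a Budget of Energy}

Suppose that the jobs have release dates only and that the energy may not exceed $E$. Angel et al.~\cite{ABKL} search for the least makespan by bisection. A candidate value is tested by making it the deadline of every job and comparing the minimum energy with $E$. By Theorem~\ref{main}, each test takes $\Ot(n)$ expected operations and $n$ evaluations of the power function. If $P$ is the length of the search range divided by the accuracy, the expected total is $\Ot(n\log P)$, and the deterministic total is $n^{1+o(1)}\log P$. The algorithm of \cite{ABKL} uses $O(n\log^2P)$ maximum flow computations.

\section{Conclusion}

We have shown that a minimum-energy schedule with migration can be computed exactly in strongly polynomial near-linear time on any number of processors. The reduction is deterministic and loses only logarithmic factors. Our deterministic bound is nevertheless $n^{1+o(1)}$ rather than $n\log^{O(1)}n$; a deterministic near-linear algorithm for minimum cost flow with small integer data would remove this difference. The power of the logarithm is large and we have not optimized it. We leave open whether a simple algorithm can achieve $O(n\log n)$ time for all $m$.

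\end{document}
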